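\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\HH{{\mathbb H}}
\newcommand\LL{{\mathbb L}}
\newcommand\tN{\widetilde N}
\newcommand\cN{{\mathcal N}}
\newcommand\chibar{\bar\chi}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\vol{Vol}
\DeclareMathOperator\area{Area}
\DeclareMathOperator\artanh{artanh}
\DeclareMathOperator\inter{int}

\begin{document}

\title{Geodesic boundary, torus cusps, and the least limit volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be an orientable hyperbolic $3$-manifold of finite volume with non-empty, possibly non-compact, totally geodesic boundary. If $N$ has a torus cusp, we show that $\vol N\ge v_8|\chi(N)|+5v_3-v_8$, where $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. The bound is sharp for every value of $\chi(N)$. The smallest such $N$ is unique, and its volume $5v_3=5.0747\ldots$ is the least accumulation point of the volumes of orientable hyperbolic $3$-manifolds with geodesic boundary. As an application, an orientable cusped manifold containing a closed embedded quasi-Fuchsian surface has volume at least $5v_3$.
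\end{abstract}

\maketitle

\section{Introduction and general conventions}

Let $N$ be an orientable hyperbolic $3$-manifold of finite volume whose boundary is non-empty and totally geodesic. We allow $\partial N$ to be non-compact. This is the class of manifolds that arises when a hyperbolic manifold is cut along an essential surface and its acylindrical part is extracted. Miyamoto \cite{Mi} proved the sharp inequality $\vol N\ge v_8|\chi(N)|$, so the least volume in this class is $v_8=3.6638\ldots$. The next basic problem is to find the least \emph{limit} volume. For orientable manifolds without boundary, the corresponding problem was solved by Cao and Meyerhoff \cite{CM}.

We solve it here for manifolds with boundary. Our main geometric result, Theorem \ref{cusp theorem}, says that if $N$ has a torus cusp then
$$\vol N\ge v_8|\chi(N)|+5v_3-v_8,$$
that equality occurs for every value of $\chi(N)$, and that exactly one such manifold $N_0$ has volume $5v_3=5.0747\ldots$. Theorem \ref{limit theorem} says that $5v_3$ is the least accumulation point of the volumes in the whole class.

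To our knowledge, the best previous lower bound for either quantity was Miyamoto's $v_8$. Stronger bounds were known under extra hypotheses. For compact $N$ the least volume is $6.45\ldots$, by Kojima and Miyamoto \cite{KM}; see also \cite{DS}. Yoshida \cite{Yo} obtained the bound $2v_8$ when $N$ has at least four cusps, counting annular ones. Among manifolds with compact boundary, the smallest cusped example in the census of Frigerio, Martelli and Petronio \cite{FMP2} has volume $7.79\ldots$. The manifold $N_0$ is built from the hexagonal circle packing, using a polyhedron that appears in work of Agol and D.~Thurston \cite[Appendix]{La}. It is the analogue, with non-compact boundary, of the cusped manifolds of \cite{FMP1}.

Both theorems rest on a stability estimate for Miyamoto's inequality, Theorem \ref{depth theorem}. It states that if $R$ is the supremum of the distances from points of $N$ to $\partial N$, then
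$$\vol N\ge v_8|\chi(N)|+F(R)$$
for an explicit non-decreasing function $F$ with $F(\infty)=5v_3-v_8$.

Combining Theorem \ref{cusp theorem} with the theorem of Agol, Storm and Thurston \cite{AST} gives a result about manifolds without boundary. Agol \cite{Ag} showed that a manifold containing an essential surface which misses some cusp has volume at least $v_8$, and that this is sharp. Theorem \ref{surface theorem} shows that for quasi-Fuchsian surfaces the sharp bound is $5v_3$.

As in \cite{Ko,KM,Mi}, we work with the cut locus of $\partial N$. Miyamoto's proof follows the method of B\"or\"oczky \cite{Bo} and compares pieces of Voronoi cells with pieces of a regular simplex. We replace this comparison by an integration by parts. The hyperbolic tangent of the height of the cut locus is a function $t$ on $\partial N$, and $\mu=2t-\Delta t$ is a positive measure which records the edges of the cut locus. For a suitable increasing function $\psi$ we prove
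$$\vol N-v_8|\chi(N)|\ge\int\psi(t)\,d\mu .$$
The part of this integral where $t<1/\sqrt3$ is non-negative, and Miyamoto's inequality already follows from this.

The gain comes from the levels $c$ between $1/\sqrt3$ and $\tanh R$. Each edge of the cut locus that crosses such a level determines a Euclidean polygon, and Weitzenb\"ock's inequality shows that it contributes at least as much as an edge of the hexagonal packing does. A parity argument shows that the level cannot be crossed by just one trivalent edge. If it is crossed by no edge at all, a second parity argument shows that $\mu$ has so much mass above the level that the estimate holds anyway.

Our estimate gives no further gain from a second torus cusp. We also do not treat the problem in which $\partial N$ is required to be compact.

Section \ref{height section} introduces $t$ and $\mu$. The two parity arguments occupy Sections \ref{node section} and \ref{mass section}, and the stability estimate is proved in Section \ref{integral section}. Section \ref{hex section} constructs and characterizes $N_0$, and Section \ref{geom section} contains the geometric theorems. We first fix some conventions.

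\begin{para}\label{bordered}
A \emph{bordered manifold} is a connected, orientable, complete hyperbolic $3$-manifold $N$ of finite volume with non-empty totally geodesic boundary. Its double is denoted by $DN$. Such an $N$ is the union of a compact set and finitely many cusps \cite{Ko}. A \emph{torus cusp} is disjoint from $\partial N$. An \emph{annular cusp} joins two distinct punctures of $\partial N$, and each puncture belongs to exactly one annular cusp.

We write $\chibar(N)=-\chi(N)$. This is a positive integer, and $\area\partial N=4\pi\chibar(N)$.
\end{para}

\begin{para}\label{depth}
The \emph{depth} $R(N)\in(0,\infty]$ is the supremum of the distance to $\partial N$. This distance tends to $0$ in an annular cusp and to $\infty$ in a torus cusp. Hence its positive level sets are compact, and $R(N)=\infty$ if and only if $N$ has a torus cusp. We put $\tanh\infty=1$.
\end{para}

\begin{para}\label{constants}
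Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$ be the Lobachevsky function. Then $v_3=3\Lambda(\pi/3)=2\Lambda(\pi/6)$ and $v_8=8\Lambda(\pi/4)$; see \cite[Chapter 7]{Th}. We set
$$c_0=\frac1{\sqrt3},\qquad\eta=\frac{v_8}{2\pi}=0.583\ldots.$$
Note that $\artanh\frac12=0.549\ldots<\eta<0.658\ldots=\artanh c_0$.
\end{para}

\section{The height function}\label{height section}

In Sections \ref{height section}--\ref{integral section}, $N$ is a fixed bordered manifold and $T=\tanh R(N)$.

\begin{para}
We use the hyperboloid model of $\HH^3$, with $\ip pp=-1$ for $p\in\HH^3$. The universal cover $\tN$ is the intersection of half-spaces $\{p:\ip pn\ge0\}$, where $n$ ranges over a countable set $\cN$ of unit spacelike vectors. The boundary planes $\Pi_n=\HH^3\cap n^\perp$ are disjoint and form a locally finite family. The number $\ip pn$ is the hyperbolic sine of the signed distance from $p$ to $\Pi_n$. For $n\ne n'$ we have $\ip n{n'}\le-1$. Equality holds exactly when the two planes are \emph{tangent}, meaning that they share a point at infinity.
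\end{para}

\begin{para}\label{linear functions}
For distinct $n,n'\in\cN$ put $\kappa=-\ip n{n'}$ and
$$u(n,n')=n+\frac{n'-n}{1+\kappa},\qquad\tau(n,n')=\sqrt{\frac{\kappa-1}{\kappa+1}}.$$
The vector $u=u(n,n')$ is orthogonal to $n$ and satisfies $\ip uu=-\tau^2$, where $\tau=\tau(n,n')$. Define a positive function on $\Pi_n$ by
$$t_{n'}(x)=\ip xu=\frac{\ip x{n'}}{1+\kappa}.$$
If $\tau>0$, then $t_{n'}$ is $\tau$ times the hyperbolic cosine of the distance to a point. If $\tau=0$, it is the exponential of a Busemann function centered at the point of tangency. In both cases
$$\Delta t_{n'}=2t_{n'},\qquad|\nabla t_{n'}|^2=t_{n'}^2-\tau^2,$$
and the restriction $f$ of $t_{n'}$ to a unit speed geodesic satisfies $f''=f$.

For the point $p=x\cosh h+n\sinh h$ at height $h$ above $x\in\Pi_n$, a direct computation gives
\begin{equation}\label{compare}
\ip p{n'}-\ip pn=(1+\kappa)\cosh h\,\bigl(t_{n'}(x)-\tanh h\bigr).
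\end{equation}

The \emph{height function} is defined on $\Pi_n$ by
$$t(x)=\min\Bigl(1,\ \inf_{n'\ne n}t_{n'}(x)\Bigr).$$
It is invariant under $\pi_1(N)$, and we also regard it as a function on $\partial N$. We say that $n'$ is \emph{active} at $x$ if $t_{n'}(x)=t(x)<1$. Finally, let
$$v(c)=\int_0^{\artanh c}\cosh^2h\,dh=\frac12\artanh c+\frac{c}{2(1-c^2)},\qquad v(1)=\infty.$$
\end{para}

\begin{lemma}\label{height lemma}
\begin{enumerate}[(1)]
\item For each $c<1$, the function $\min(t,c)$ is locally the minimum of $c$ and finitely many of the $t_{n'}$. The function $t$ is positive and $1$-Lipschitz, and $|\nabla t|\le t$ almost everywhere.
\item Suppose that $x\in\Pi_n$ and $t(x)=\tanh h<1$. The point at height $h$ above $x$ lies in $\tN$. Its nearest boundary planes are $\Pi_n$ and the planes $\Pi_{n'}$ with $n'$ active at $x$. Conversely, a point of $\tN$ with two or more nearest boundary planes arises in this way from its foot on each of them.
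\item If $c<T$ then $t>c$ somewhere on $\partial N$.
\item $\vol N\ge\int_{\partial N}v(t)\,dA$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_{n'}(x)\le\tanh h$, then \eqref{compare} shows that $\Pi_{n'}$ comes within distance $2h$ of $x$. Local finiteness of the boundary planes gives the first assertion of (1). The others follow from $|\nabla t_{n'}|\le t_{n'}$.

Assertion (2) is immediate from \eqref{compare}. So is (3): if a point of $\tN$ is at distance $h$ from $\partial\tN$ and $x$ is a nearest boundary point, then $t(x)\ge\tanh h$.

By \eqref{compare}, a point at height $h$ above $x\in\Pi_n$ with $0<\tanh h<t(x)$ lies in $\tN$ and has $x$ as its unique nearest boundary point. The volume element in these coordinates is $\cosh^2h\,dh\,dA$, and (4) follows.
\end{proof}

\begin{lemma}\label{green}
Let $S$ be a complete hyperbolic surface of finite area. Let $f$ be a bounded Lipschitz function on $S$ such that the distribution $\nu=2f-\Delta f$ is non-negative. Then $\nu$ is a finite measure, and for every bounded Lipschitz function $\phi$ we have
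$$\int_S\phi\,d\nu=\int_S\bigl(2f\phi+\nabla f\cdot\nabla\phi\bigr)\,dA.$$
\end{lemma}

\begin{proof}
For compactly supported $\phi$ this follows from the definition by smoothing. In general, multiply $\phi$ by compactly supported $1$-Lipschitz cutoff functions which increase to $1$ and equal $1$ on larger and larger compact sets. The error term is at most a constant times the area of the set where the cutoff is not $1$, so it tends to $0$. Monotone convergence with $\phi=1$ shows that $\nu$ is finite. Dominated convergence then gives the general case.
\end{proof}

\begin{para}\label{measure}
Each $t_{n'}$, and each positive constant, satisfies $2f-\Delta f\ge0$. This inequality passes to finite minima and to uniform limits. By Lemma \ref{height lemma}(1), the distribution
$$\mu=2t-\Delta t$$
is therefore non-negative, and by Lemma \ref{green} it is a finite measure on $\partial N$.

Let $\Gamma\subset\partial N$ be the set of points at which two or more vectors are active. On $\{t<1\}$ the measure $\mu$ vanishes off $\Gamma$. Near a point where $\Gamma$ is a geodesic arc we have $d\mu=J\,ds$, where $s$ is arc length and $J$ is the jump in the normal derivative of $t$. Thus $J$ is the largest of the numbers $|u(n,n')-u(n,n'')|$ with $n'$ and $n''$ active.
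\end{para}

\section{Nodes}\label{node section}

\begin{lemma}\label{four planes}
If a point of $\tN$ is at distance $h$ from four distinct boundary planes, then $\tanh h\ge c_0$.
\end{lemma}

\begin{proof}
Call the point $p$. Write $n_i=-p\sinh h+\xi_i\cosh h$, where $\xi_1,\dots,\xi_4$ are unit tangent vectors at $p$. The inequality $\ip{n_i}{n_j}\le-1$ becomes $\ip{\xi_i}{\xi_j}\le2\tanh^2h-1$. Hence
$$0\le\Bigl|\sum\xi_i\Bigr|^2\le4+12(2\tanh^2h-1).\qedhere$$
\end{proof}

\begin{para}\label{triples}
Suppose that $n_1,n_2,n_3\in\cN$ are distinct and that $\ip p{n_i}$ has the same positive value for $i=1,2,3$, for some $p\in\HH^3$. The $n_i$ lie on a round sphere in a Euclidean affine space parallel to $p^\perp$, so they are not collinear. Their differences span a Euclidean plane $Z\subset p^\perp$. Write
$$n_i=w+z_i,\qquad w\in Z^\perp,\quad z_i\in Z.$$
The $z_i$ all have the same length $r$, where $\ip ww=1-r^2$. We call $r$ the \emph{radius} of the triple, and we call $e=\sqrt{1-r^{-2}}$ its \emph{lowest level}. The next lemma shows that $e$ is real.
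\end{para}

\begin{lemma}\label{three planes}
In the situation of \ref{triples} the following hold.
\begin{enumerate}[(1)]
\item $r\ge2/\sqrt3$ and $e\ge1/2$, with equality exactly when the three planes are pairwise tangent.
\item The points at equal signed distance from the three planes form a geodesic $L$. Along $L$ the hyperbolic sine of this distance is $\sqrt{r^2-1}\cosh s$, for a suitable arc length parameter $s$.
\item The subset of $\Pi_{n_1}$ on which $t_{n_2}=t_{n_3}$ is a geodesic $\lambda$. Along $\lambda$ the common value is $e\cosh y$, for a suitable arc length parameter $y$.
\item We have
$$|u(n_1,n_2)-u(n_1,n_3)|=\frac{2|z_2-z_3|}{|z_1-z_2|\,|z_1-z_3|}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|z_i-z_j|^2=2-2\ip{n_i}{n_j}\ge4$. A triangle inscribed in a circle of radius $r$ has a side of length at most $\sqrt3\,r$, and has a shorter side unless it is equilateral. This proves (1).

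In particular $w$ is timelike. The set in (2) is $L=\HH^3\cap Z^\perp$, and $\ip q{n_i}=\ip qw$ for $q\in L$. This proves (2). It also shows that the hyperbolic tangent of the common distance takes exactly the values in $[e,1)$.

By definition, $u(n_1,n_j)-n_1=2(z_j-z_1)/|z_j-z_1|^2$. So (4) is the usual distance formula for an inversion.

Finally, $\lambda$ is the zero set of a non-zero linear functional, and it contains the foot of $p$. Hence it is a geodesic. By \eqref{compare}, the points of $\lambda$ at which $t_{n_2}<1$ are precisely the feet of the points of $L$. Thus $t_{n_2}|\lambda$ is a solution of $f''=f$ with minimum value $e$, and (3) follows.
\end{proof}

\begin{definitions}
Let $0<c<1$. A \emph{$c$-node} is a point of $N$ at distance $\artanh c$ from $\partial N$ whose lifts have $m\ge3$ nearest boundary planes. The integer $m$ is its \emph{valence}. A node is \emph{tight} if $m=3$ and the three planes are pairwise tangent.

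The number $c$ is \emph{generic} if
\begin{enumerate}[(i)]
\item it is not one of the numbers $\tau(n,n')$;
\item it is not the lowest level of any triple; and
\item for each lift of each $c$-node, the vectors of $\cN$ defining the nearest planes lie in one affine plane.
\end{enumerate}
Four affinely independent vectors have equal products with at most one point of $\HH^3$. Hence all but countably many $c$ are generic.
\end{definitions}

\begin{para}\label{density}
Let $c$ be generic, and consider a $c$-node with nearest planes $\Pi_{n_1},\dots,\Pi_{n_m}$. By (iii), all triples of these vectors have the same $Z$, $w$, $r$, $e$ and $L$, and the points $z_i=n_i-w$ lie on one circle of radius $r$. By (ii) we have $e<c$.

Near each of the $m$ feet of the node, $\Gamma$ is therefore a geodesic arc, and the derivative of $t$ along this arc has absolute value $\sqrt{c^2-e^2}>0$. The feet give $m$ distinct points of $\partial N$, because a deck transformation carrying one foot to another would fix the lifted node. By Lemma \ref{height lemma}(2), every point of $\Gamma\cap\{t=c\}$ is a foot of exactly one $c$-node. We set
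$$m(c)=\sum_{x\in\Gamma,\ t(x)=c}\frac{J(x)}{|dt/ds|(x)},\qquad m_0(c)=\frac6{\sqrt{c^2-1/4}}.$$
Changing variables along the arcs of $\Gamma$ gives
\begin{equation}\label{coarea}
\mu\{a<t<b\}\ge\int_a^bm(c)\,dc\qquad(0<a<b\le1).
\end{equation}
\end{para}

\begin{lemma}\label{one node}
Let $c>1/2$ be generic. The feet of a $c$-node of valence $3$ contribute at least $m_0(c)/2$ to $m(c)$, with equality only if the node is tight. The feet of a $c$-node of larger valence contribute more than $m_0(c)$.
\end{lemma}

\begin{proof}
Put $k=3$ if the valence is $3$, and $k=4$ otherwise. Choose $k$ of the points $z_i$ and number them cyclically around their circle. Let $2\beta_i$ be the angle of the arc from $z_i$ to $z_{i+1}$, so that $\sum\beta_i=\pi$. By \ref{measure} and Lemma \ref{three planes}(4), the jump $J_i$ at the foot on $\Pi_{n_i}$ satisfies
$$J_i\ge\frac{2|z_{i+1}-z_{i-1}|}{|z_i-z_{i-1}|\,|z_i-z_{i+1}|}
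=\frac{\sin(\beta_{i-1}+\beta_i)}{r\sin\beta_{i-1}\sin\beta_i}
=\frac{\cot\beta_{i-1}+\cot\beta_i}r.$$

Weitzenb\"ock's inequality \cite{We} states that the cotangents of the angles of a Euclidean triangle have sum at least $\sqrt3$. If $k=4$, apply it to the angles $(\beta_1,\beta_2,\beta_3+\beta_4)$ and to $(\beta_3,\beta_4,\beta_1+\beta_2)$, and add; the two extra cotangents cancel. In either case $\sum\cot\beta_i\ge(k-2)\sqrt3$.

Since $1/r=\sqrt{1-e^2}$, the node contributes at least
$$(k-2)\,2\sqrt3\,\sqrt{\frac{1-e^2}{c^2-e^2}}.$$
As $c<1$, this is strictly increasing in $e$, and at $e=1/2$ it equals $(k-2)m_0(c)/2$. Now apply Lemma \ref{three planes}(1). If $k=4$ then $r\ge\sqrt2$, so that $e>1/2$.
\end{proof}

\begin{proposition}\label{two nodes}
If $c>1/2$ is generic and there is a $c$-node, then $m(c)\ge m_0(c)$. If equality holds, every $c$-node is tight.
\end{proposition}

\begin{proof}
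By Lemma \ref{one node}, it suffices to show that if all $c$-nodes have valence $3$ then their number is even.

Let $h=\artanh c$. Let $C\subset N$ be the set of points at distance $h$ from $\partial N$ whose lifts have at least two nearest planes. It is compact by \ref{depth}.

Consider a lift of a point of $C$ with exactly two nearest planes. The gradients of the two distance functions are distinct unit vectors. They are opposite only at the midpoint of the common perpendicular, where $c=\tau$, and (i) excludes this. Hence $C$ is an arc near this point.

At a lift of a node, the gradients of the three distance functions $d_1,d_2,d_3$ are affinely independent. They are linearly dependent only if they are all orthogonal to $L$, that is, only if $c=e$, and (ii) excludes this. So $d_1,d_2,d_3$ are local coordinates, and $C$ is locally the union of the three rays $\{d_i=d_j=h\le d_k\}$.

Thus $C$ is the union of a finite trivalent graph, whose vertices are the $c$-nodes, and possibly some circles. Such a graph has an even number of vertices.
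\end{proof}

\section{The mass above a level}\label{mass section}

For $c<1$ we set $W(c)=\mu\{t>c\}$. This is a non-increasing function.

\begin{lemma}\label{no nodes}
If $c<T$ is generic and there is no $c$-node, then $W(c)\ge4\pi c$.
\end{lemma}

\begin{proof}
Let $S$ be the union of those components of $\partial N$ on which $t>c$ somewhere. It is non-empty by Lemma \ref{height lemma}(3). Fix a plane $\Pi_n$ covering a component of $S$.

For $n'\ne n$, the set $B_{n'}=\{t_{n'}\le c\}\subset\Pi_n$ is empty, a round disc of positive radius, or a horodisc. These sets form a locally finite family. Since there is no $c$-node, only one vector is active at each point of $\{t=c\}$. Hence $\{t=c\}\cap\partial B_{n'}$ is open and closed in $\partial B_{n'}$. Call $B_{n'}$ \emph{exposed} if it is non-empty and $t=c$ on all of its boundary. Then $\{t=c\}$ is the union of the boundaries of the exposed discs.

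The boundary of an exposed disc meets no other set $B_{n''}$, so the exposed discs are pairwise disjoint. Their complement is connected, misses $\{t=c\}$, and contains a point with $t>c$. Therefore this complement is exactly $\{t>c\}$. Each exposed round disc embeds in $S$. Since $S$ has finite area, each exposed horodisc covers an embedded cusp neighborhood in $S$.

\emph{We claim that $\area S\ge4\pi$.} Consider a puncture of $S$, represented by a point $\xi$ at infinity of $\Pi_n$. Its annular cusp gives a plane $\Pi_{n'}$ tangent to $\Pi_n$ at $\xi$, and no other boundary plane is tangent to $\Pi_n$ there. The horodisc $B_{n'}$ is connected and lies in $\{t\le c\}$, so it lies in a single exposed disc. That disc must be a horodisc centered at $\xi$, so it is $B_{n'}$ itself.

By Lemma \ref{height lemma}(2), there is then a point of $\Pi_{n'}$ at which $t=c$ and only $n$ is active. The gradient of $t$ is non-zero there, so $t>c$ somewhere on $\Pi_{n'}$. Thus the other puncture of the annular cusp also belongs to $S$. It follows that the orientable surface $S$ has an even number of punctures. Hence $\chi(S)$ is even and negative, and the claim follows.

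Now define a function $f$ on $S$ by setting $f=t$ on $\{t>c\}$ and $f=t_{n'}$ on each exposed disc $B_{n'}$. Since $t=t_{n'}$ near $\partial B_{n'}$, the function $f$ is Lipschitz, and $2f-\Delta f$ is the restriction of $\mu$ to $\{t>c\}$. Lemma \ref{green} with $\phi=1$ gives
$$W(c)=2\int_Sf\,dA.$$
On the image in $S$ of an exposed disc, the area of $\{f\le s\}$ is proportional to $s-\tau$ for $\tau\le s\le c$. So the mean value of $f$ there is $(c+\tau)/2\ge c/2$. Elsewhere $f>c$. Hence $W(c)\ge c\area S\ge4\pi c$.
\end{proof}

\begin{proposition}\label{mass bound}
For $c_0\le c<T$ we have
$$W(c)\ge W_0(c):=\int_c^Tm_0(s)\,ds.$$
If equality holds, then for almost every $s\in(c,T)$ all $s$-nodes are tight.
\end{proposition}

\begin{proof}
We have
$$W_0(c)\le\int_{c_0}^1m_0(s)\,ds=6\log(1+2/\sqrt3)<5.$$
Suppose that some generic $s\in(c,T)$ has no $s$-node. Then Lemma \ref{no nodes} gives $W(c)\ge W(s)\ge4\pi/\sqrt3>7$, and the inequality is strict.

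Otherwise $m(s)\ge m_0(s)$ for almost every $s\in(c,T)$, by Proposition \ref{two nodes}, and the inequality follows from \eqref{coarea}. Equality forces $m(s)=m_0(s)$ almost everywhere, so the last assertion also follows from Proposition \ref{two nodes}.
\end{proof}

\section{An integral inequality}\label{integral section}

\begin{para}\label{psi}
For $0<c<1$ define
$$\psi(c)=\frac{\artanh c-\eta}{2c},$$
and put $\psi(1)=\infty$. Both $(\artanh c)/c$ and $-\eta/c$ have positive derivative, so $\psi'>0$. By \ref{constants} we have $\psi(1/2)<0<\psi(c_0)$. Differentiating $c^2\psi(c)$ gives
\begin{equation}\label{ode}
c^2\psi'(c)+2c\,\psi(c)=v(c)-\frac\eta2 .
\end{equation}
For $R\in(0,\infty]$ we define
$$F(R)=\int_{c_0}^{\tanh R}\psi(c)\,m_0(c)\,dc=\int_{c_0}^{\tanh R}\frac{3(\artanh c-\eta)}{c\sqrt{c^2-1/4}}\,dc$$
if $\tanh R>c_0$, and $F(R)=0$ otherwise. The function $F$ is non-decreasing, and $F(R)\to F(\infty)$ as $R\to\infty$.
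\end{para}

\begin{lemma}\label{integrals}
Let $Y_0>0$ satisfy $\cosh Y_0=2c_0$. Then
$$\int_0^{Y_0}\psi\bigl(\tfrac12\cosh y\bigr)\,dy=0\qquad\text{and}\qquad F(\infty)=5v_3-v_8 .$$
\end{lemma}

\begin{proof}
Substitute $c=\frac12\cosh y=\frac12\sec\theta$. Then $m_0(c)\,dc=6\,dy$ and $\psi(c)\,dy=(\artanh c-\eta)\,d\theta$. The values $c=\frac12,\,c_0,\,1$ correspond to $\theta=0,\,\pi/6,\,\pi/3$. We have
$$\artanh\bigl(\tfrac12\sec\theta\bigr)=\frac12\log\frac{2\cos\theta+1}{2\cos\theta-1}=\frac12\log\frac{\tan(3\theta/2)}{\tan(\theta/2)}.$$
Put $I(x)=-\int_0^x\log\tan u\,du=\Lambda(x)+\Lambda(\pi/2-x)$. Then
$$G(\theta):=\int_0^\theta\artanh\bigl(\tfrac12\sec u\bigr)\,du=I(\theta/2)-\tfrac13I(3\theta/2).$$

The identity $\Lambda(3x)=3\bigl(\Lambda(x)+\Lambda(x+\pi/3)+\Lambda(x+2\pi/3)\bigr)$ at $x=\pi/12$ gives $I(\pi/12)=\frac43\Lambda(\pi/4)=v_8/6$. We also have $I(\pi/4)=v_8/4$, $I(\pi/6)=5v_3/6$ and $I(\pi/2)=0$. Hence
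$$G(\pi/6)=\frac{v_8}{12}=\frac{\pi\eta}6,\qquad G(\pi/3)=\frac{5v_3}6 .$$
The first integral in the statement is $G(\pi/6)-\pi\eta/6=0$. The second is
$$6\bigl(G(\pi/3)-G(\pi/6)-\pi\eta/6\bigr)=5v_3-v_8.\qedhere$$
\end{proof}

\begin{lemma}\label{low part}
The measure $\mu$ vanishes on $\{t<1/2\}$, and $\int_{\{t<c_0\}}\psi(t)\,d\mu\ge0$.
\end{lemma}

\begin{proof}
Let $x\in\Pi_{n_1}$ be a lift of a point of $\Gamma$ with $t(x)<c_0$. By Lemmas \ref{height lemma}(2) and \ref{four planes}, exactly two vectors $n_2,n_3$ are active at $x$. Let $\lambda$, $e$ and $y$ be as in Lemma \ref{three planes}. Then $t(x)\ge e\ge1/2$, which proves the first assertion.

The subset $\sigma$ of $\lambda$ on which $t_{n_2}<c_0$ is an interval $|y|<Y$, where $\cosh Y=c_0/e$. In particular $Y\le Y_0$. The set of points of $\sigma$ at which $t=t_{n_2}$ is closed in $\sigma$. It is also open, because no third vector can be active at such a point. Hence $t=e\cosh y$ on all of $\sigma$, and $\sigma$ is a component of the preimage of $\Gamma\cap\{t<c_0\}$. Being a bounded interval, it has trivial stabilizer, so it embeds in $\partial N$.

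The jump $J$ is a positive constant along $\sigma$, and
$$\int_\sigma\psi(t)\,d\mu=2JY\int_0^1\psi\Bigl(c_0\,\frac{\cosh sY}{\cosh Y}\Bigr)\,ds.$$
For $0\le s\le1$ the ratio $\cosh sY/\cosh Y$ is non-increasing in $Y$. As $\psi$ is increasing, the last integral is at least its value at $Y=Y_0$. That value is $0$ by Lemma \ref{integrals}. Summing over the components of $\Gamma\cap\{t<c_0\}$ completes the proof.
\end{proof}

\begin{proposition}\label{main inequality}
We have
$$\vol N-v_8\chibar(N)\ \ge\ \psi(c_0)W(c_0)+\int_{c_0}^1\psi'(c)W(c)\,dc.$$
\end{proposition}

\begin{proof}
Fix $0<a<1/2$ and $c_0<b<1$. Let $\phi$ equal $\psi(a)$ where $t\le a$, equal $\psi(t)$ where $a\le t\le b$, and equal $\psi(b)$ where $t\ge b$. By Lemma \ref{green},
$$\int\phi\,d\mu=\int_{\partial N}\bigl(2t\phi+\nabla t\cdot\nabla\phi\bigr)\,dA.$$
We bound the integrand almost everywhere.
\begin{itemize}
\item Where $a<t<b$, it is at most $2t\psi(t)+t^2\psi'(t)=v(t)-\eta/2$, by Lemma \ref{height lemma}(1) and \eqref{ode}.
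\item Where $t\ge b$, it equals $2t\psi(b)$, which is at most $v(t)-\eta/2$ by \eqref{ode}.
\item Where $t\le a$, it equals $2t\psi(a)<0<v(t)$.
\end{itemize}
Lemma \ref{height lemma}(4) now gives
$$\int\phi\,d\mu\le\vol N-\frac\eta2\area\{t>a\}.$$

By Lemma \ref{low part} the left side does not depend on $a$. Let $a\to0$ and then $b\to1$. Since $\frac\eta2\area\partial N=v_8\chibar(N)$, we obtain
$$\vol N-v_8\chibar(N)\ge\int\psi(t)\,d\mu\ge\int_{\{t>c_0\}}\psi(t)\,d\mu ,$$
where the second inequality uses Lemma \ref{low part} and $\psi(c_0)>0$. Writing $\psi(t)=\psi(c_0)+\int_{c_0}^t\psi'(c)\,dc$ and applying Tonelli's theorem gives the result.
\end{proof}

The following is the stability estimate on which the geometric theorems depend.

\begin{theorem}\label{depth theorem}
Every bordered manifold $N$ satisfies
$$\vol N\ge v_8\chibar(N)+F(R(N)).$$
If $R(N)=\infty$ and equality holds, then there are numbers $c$ arbitrarily close to $1$ for which all $c$-nodes are tight.
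\end{theorem}

\begin{proof}
The right side of Proposition \ref{main inequality} is non-negative, which settles the case $T\le c_0$. If $T>c_0$, then by Proposition \ref{mass bound} it is at least
$$\psi(c_0)W_0(c_0)+\int_{c_0}^T\psi'(c)W_0(c)\,dc=\int_{c_0}^T\psi(c)\,m_0(c)\,dc=F(R(N)).$$
Since $\psi(c_0)>0$, equality forces $W(c_0)=W_0(c_0)$. The last assertion then follows from Proposition \ref{mass bound}.
\end{proof}

\section{The hexagonal manifold}\label{hex section}

\begin{para}\label{block}
We now use the upper half-space model. Let $\LL\subset\mathbb C$ be the lattice generated by $2$ and $1+i\sqrt3$. The unit circles centered at the points of $\LL$ form the hexagonal packing. Each interstice of the packing lies in a \emph{dual disc}, whose boundary passes through the three corners of the interstice and is orthogonal to the three surrounding circles.

Let $B$ be the closed region lying above the hemispheres on all the unit circles and all the dual circles. It is a right-angled polyhedron. Its faces on the unit hemispheres are regular ideal hexagons, which we call \emph{white}. Its other faces are ideal triangles, which we call \emph{dark}. The quotient $B/\LL$ has one white face, two dark faces, three rectangular ends and one torus end.

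Coning the faces to $\infty$ gives
$$\vol(B/\LL)=6\Lambda(\pi/6)+2\cdot3\Lambda(\pi/3)=5v_3 .$$
\end{para}

\begin{para}\label{examples}
Take $B/\LL$ and $j\ge0$ regular ideal octahedra, each with its faces colored alternately dark and white. Pair the dark faces by orientation-reversing isometries so that the result is connected. For example, arrange the pieces in a cycle, and glue the two remaining dark faces of each octahedron to each other.

The white faces fit together to form a totally geodesic boundary. The horocycles that are symmetric in each dark triangle match under the gluings, so the structure is complete. We obtain a bordered manifold with one torus cusp, boundary area $4\pi(j+1)$, and volume $5v_3+jv_8$.

When $j=0$ there are three possible gluings. Each dark face has one vertex in each of the three rectangular ends, and the gluings induce the three transpositions of these ends. The rotation of order three about a lattice point permutes the gluings cyclically. So they all give the same manifold, which we denote by $N_0$.
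\end{para}

\begin{lemma}\label{involution}
The surface $\partial N_0$ has a fixed-point-free, orientation-reversing isometric involution.
\end{lemma}

\begin{proof}
Label the vertices of the white hexagon $a,b,c,a',b',c'$ in cyclic order. Opposite vertices lie in the same end, and the sides belong alternately to the two dark faces. The gluing which fixes the end $a$ identifies $ab$ with $ac'$, $ca'$ with $b'a'$, and $b'c'$ with $cb$. These are the identifications induced by reflection in the diagonal $aa'$. Hence $\partial N_0$ is the double of the ideal quadrilateral $abca'$.

The half-turn about the intersection of the diagonals of this quadrilateral fixes no point of its sides. Its composition with the exchange of the two copies is the required involution.
\end{proof}

\begin{proposition}\label{recognition}
Let $N$ be a bordered manifold with a torus cusp and with $\vol N=5v_3$. Suppose that there are numbers $c$ arbitrarily close to $1$ for which all $c$-nodes are tight. Then $N$ is isometric to $N_0$.
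\end{proposition}

\begin{proof}
Put the torus cusp at $\infty$, and let $P$ be its lattice of translations. The boundary planes are hemispheres over discs with disjoint interiors. For each $\delta>0$, only finitely many $P$-orbits of these discs have radius greater than $\delta$. Normalize so that the largest radius is $1$, and let $X$ be the set of centers of the discs of radius $1$.

The hyperbolic sine of the distance from the point $(z,y)$ to the hemisphere with center $z_0$ and radius $a$ is
$$\frac{|z-z_0|^2+y^2-a^2}{2ay}.$$
So when $y$ is large, the planes nearest to $(z,y)$ are the unit hemispheres whose centers are nearest to $z$. Above each vertex of the Euclidean Voronoi diagram of $X$ there is therefore a lift of a $c$-node, for every $c$ close to $1$. By hypothesis, every Delaunay cell of $X$ is then an equilateral triangle of side $2$. We may thus assume that $X=\LL$, and so $P\subset\LL$. All the other discs lie in the interstices, so $B\subset\tN$.

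Call an ideal triangle \emph{special} if its vertices are the points of tangency of three pairwise tangent boundary planes. If the three planes are unit hemispheres, the triangle is a dark face of $B$. Otherwise one of their discs lies in an interstice. Each of the other two then lies in the same interstice or is one of the three discs surrounding it. All three vertices therefore lie in one closed dual disc.

In either case the triangle misses $\inter B$. Hence $\inter B$ is a component of the complement in $\inter\tN$ of the union of the special triangles. These components are permuted by $\pi_1(N)$. An element preserving $B$ fixes $\infty$, which is the only accumulation point of the vertices of $B$, and so it lies in $P$. Thus $(\inter B)/P$ embeds in $N$. Comparing volumes, we see that $P=\LL$ and that the image has full measure.

The map $B/\LL\to N$ is proper. Indeed, in the torus end the distance to $\partial N$ tends to $\infty$. In a rectangular end the distances to two distinct boundary planes tend to $0$, which cannot happen within a compact subset of $N$. So the translates of $B$ form a locally finite tiling of $\tN$.

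Each dark face is the entire intersection of $\tN$ with a plane, so adjacent tiles meet in entire dark faces. No dark face of $B/\LL$ is paired with itself, since the pairing would fix the center of the face. Hence $N$ is obtained by gluing the two dark faces of $B/\LL$ to each other, and $N$ is isometric to $N_0$ by \ref{examples}.
\end{proof}

\section{Proofs of the geometric theorems}\label{geom section}

\begin{theorem}\label{cusp theorem}
If $N$ is a bordered manifold with a torus cusp, then
$$\vol N\ge v_8\chibar(N)+5v_3-v_8 .$$
Equality is attained for every positive integer value of $\chibar(N)$. In particular $\vol N\ge5v_3$, with equality if and only if $N$ is isometric to $N_0$.
\end{theorem}

\begin{proof}
We have $R(N)=\infty$, so the inequality follows from Theorem \ref{depth theorem} and Lemma \ref{integrals}. The manifolds of \ref{examples} have $\chibar=j+1$ and give equality.

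If $\vol N=5v_3$, then $\chibar(N)=1$ and equality holds in Theorem \ref{depth theorem}. Proposition \ref{recognition} then shows that $N$ is isometric to $N_0$.
\end{proof}

\begin{para}\label{standard}
For the next theorem we use three standard facts about orientable finite-volume hyperbolic $3$-manifolds without boundary; see \cite[Chapters D and E]{BP} and \cite[Chapters 5 and 6]{Th}.
\begin{enumerate}[(a)]
\item Fix a Margulis constant $\epsilon$. A sufficiently short closed geodesic is the core of a tube which is a component of the $\epsilon$-thin part. The radius of this tube tends to $\infty$ as the length of the core tends to $0$.
\item For given $V$ and $\delta>0$, only finitely many manifolds have volume at most $V$ and no closed geodesic shorter than $\delta$.
\item Dehn fillings of a given manifold along sufficiently long slopes are hyperbolic. Their volumes are strictly less than the original volume, and converge to it as the slopes become long.
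\end{enumerate}
\end{para}

\begin{theorem}\label{limit theorem}
For each $V<5v_3$ there are only finitely many bordered manifolds of volume at most $V$. The number $5v_3$ is the least accumulation point of the set of volumes of bordered manifolds.
\end{theorem}

\begin{proof}
Let $N_1,N_2,\dots$ be pairwise non-isometric bordered manifolds of volume at most $V$. A finite-volume hyperbolic $3$-manifold has a finite isometry group, so it is the double of only finitely many bordered manifolds. By \ref{standard}(b), after passing to a subsequence, $DN_i$ contains a closed geodesic whose length $\ell_i$ tends to $0$. Let $U_i$ be its tube and $r_i$ the radius of $U_i$. Then $r_i\to\infty$.

Suppose that the reflection of $DN_i$ preserves $U_i$. The reflection reverses orientation, so the rotation angle of the core is equal to its own negative modulo $2\pi$. The square of the holonomy of the core is then a pure translation of length $2\ell_i$. This translation moves a point at distance $r$ from its axis by a distance $d$ with $\sinh(d/2)=\cosh r\sinh\ell_i$. Hence
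$$\cosh r_i\sinh\ell_i\ge\sinh(\epsilon/2).$$
The volume $\pi\ell_i\sinh^2r_i$ of $U_i$ is at most $2V$, so this can happen for only finitely many $i$.

For large $i$, then, $U_i$ is disjoint from its mirror image, and hence from $\partial N_i$. Therefore $R(N_i)\ge r_i$, and Theorem \ref{depth theorem} gives
$$V\ge v_8+F(r_i)\longrightarrow5v_3 .$$
This proves the first assertion.

Now fill the torus cusp of $N_0$ along a long slope, and fill $DN_0$ along this slope and its mirror image. By \ref{standard}(c) the filled double is hyperbolic. It follows that the filled copy of $N_0$, with its annular cusps as parabolic locus, is an acylindrical pared manifold with incompressible boundary. By Thurston's uniformization theorem (see \cite[Section 2]{Yo}) it is a bordered manifold. By Mostow rigidity its volume is half that of the filled double. These volumes are less than $5v_3$ and converge to $5v_3$.
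\end{proof}

\begin{para}\label{guts}
Let $M$ be an orientable finite-volume hyperbolic $3$-manifold without boundary, and let $S\subset M$ be a non-empty, embedded, two-sided essential surface. The manifold obtained by cutting $M$ along $S$ has a characteristic decomposition along essential annuli. Its acylindrical pieces are bordered manifolds. A cusp of $M$ that is disjoint from $S$ is either a torus cusp of one of these pieces, or lies in a piece $T^2\times I$ whose other boundary torus meets $S$ in essential annuli.

The theorem of Agol, Storm and Thurston \cite[Theorem 9.1]{AST} states that $\vol M$ is at least the sum of the volumes of the acylindrical pieces. See \cite[Section 2]{Yo} for both statements in this form.
\end{para}

\begin{theorem}\label{surface theorem}
Let $M$ be an orientable finite-volume hyperbolic $3$-manifold without boundary. Suppose that $M$ contains an embedded two-sided quasi-Fuchsian surface $S$ which is disjoint from some cusp of $M$. Then $\vol M\ge5v_3$, and this bound is attained. In particular, the inequality holds if $M$ is non-compact and contains a closed embedded quasi-Fuchsian surface.
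\end{theorem}

\begin{proof}
Every parabolic element of $\pi_1(S)$ is peripheral in $S$, so it belongs to a cusp which $S$ meets. Hence no essential curve in the given cusp is homotopic into $S$. By \ref{guts}, this cusp is a torus cusp of an acylindrical piece $N$. Theorem \ref{cusp theorem} gives $\vol M\ge\vol N\ge5v_3$.

For sharpness, glue $\partial N_0$ to itself by the involution of Lemma \ref{involution}. If we choose cross-sections of the annular cusps with equal circumferences, they match under the gluing. The result is therefore a complete orientable hyperbolic manifold of volume $5v_3$. It contains a one-sided totally geodesic surface which misses the torus cusp of $N_0$. The frontier of a regular neighborhood of this surface is an embedded two-sided Fuchsian surface, and it misses the same cusp.
\end{proof}

\end{document}
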